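\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title[A hand-checkable cover with odd moduli]{A hand-checkable cover of the integers with odd moduli and its application to the form $x^m-2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cover of the integers, arithmetic progression, primitive prime divisor}
\subjclass[2020]{Primary 11B25; Secondary 11A07, 11A41}

\begin{document}

\begin{abstract}
Wu and Sun found a cover of $\Z$ by 173 residue classes, with moduli $n_s$ dividing $675675$, for which the numbers $2^{n_s}-1$ can be assigned distinct primitive prime divisors. We show that 75 classes suffice, by a construction that can be checked by hand. We also shorten the passage from the cover to the form $x^m-2^n$. The shorter argument gives a single arithmetic progression of positive odd integers $x$ such that $x^m-2^n$ has at least two distinct prime factors for all $n\ge0$ and all $m\ge1$ coprime to $3\cdot5\cdot7\cdot11\cdot13$.
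\end{abstract}

\maketitle

\section{Introduction}

Write $\N=\{0,1,2,\ldots\}$, and let $a(n)$ stand for the residue class $a+n\Z$, where $a\in\Z$ and $n\ge1$. We call $\{a_s(n_s)\}_{s=1}^k$ a \emph{cover} of $\Z$ when the union of its classes is $\Z$.

An odd prime $p$ is a \emph{primitive prime divisor} of $2^n-1$ if $2$ has order $n$ modulo $p$. Bang's theorem [B] says that such a prime exists whenever $n>1$ and $n\ne6$. Erd\H os [E] attached these primes to the classes of a cover to produce a progression of odd numbers containing no sum of a prime and a power of two. Chen [C] conjectured that, for each $m\ge1$, infinitely many positive odd $x$ make $x^m-2^n$ divisible by two distinct primes for all $n\ge1$. He settled the odd $m$ and the $m\equiv\pm2\pmod{12}$, and Filaseta, Finch and Kozek [FFK] added $m=4,6$. Wu and Sun [WS] reached all $m$ coprime to $15015$, including all powers of two, by means of a cover with odd moduli.

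Their cover is given as a list of 173 classes, to be tested against all $675675$ residues. It has 49 repeated moduli, for which 151 primes are exhibited. Our first theorem contains their result [WS, Theorem 1.1] as the case $k=173$.

\begin{theorem}
Let $75\le k\le173$. Then $\Z$ has a cover by $k$ distinct classes $a_s(n_s)$ such that
\[
1<n_s\mid 3^3\cdot5^2\cdot7\cdot11\cdot13=675675\qquad(1\le s\le k),
\]
and such that $2^{n_1}-1,\ldots,2^{n_k}-1$ have respective primitive prime divisors $p_1,\ldots,p_k$ which are distinct and exceed $5$.
\end{theorem}

The substance is the case $k=75$; larger $k$ are reached by adding redundant classes. The covering property is read off from a $3\times6$ table and from splittings of five leftover classes, with no machine test. Beyond Bang's theorem, this case needs only 57 primes from the factor tables [BLSTW], belonging to 21 repeated moduli.

From the case $k=75$ we deduce our second theorem.

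\begin{theorem}
There is a residue class of odd numbers with the following property. If $x\ge0$ lies in the class, $m\ge1$ is coprime to $3\cdot5\cdot7\cdot11\cdot13$, and $n\in\N$, then $x^m-2^n$ is nonzero and has at least two distinct prime factors.
\end{theorem}

\begin{remark}
(a) This implies [WS, Theorem 1.2], in which $m$ is bounded by a given $N$ and the class may depend on $N$. The proof there extracts $2^\alpha$-th roots of $2$ modulo prime powers, attaches a second prime to every class, and quotes two results of [C]. We need none of these. The theorem of [WS] on $x^2-F_{3n}/2$ rests on a different cover and is not considered here.

(b) Splitting a class according to a new prime, and letting one congruence serve several branches, is a standard way to build covers; see Nielsen [N] and, for odd moduli, [HSW] and [BCH]. Our contribution in Section 2 is the economical arrangement. In Section 3 we use the familiar fact that a cover remains a cover when its residues are multiplied by an integer coprime to the moduli. Taking $x\equiv1$ modulo a high power of two follows [C], and the exclusion of prime powers by further congruences goes back to Cohen and Selfridge [CS].

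(c) Remark 3.1 removes the prime $13$ from Theorem 1.2. Kang [K] has announced improvements of [FFK] and [WS] for the companion form $x^m2^n-1$. We know of no published proof of these, but we claim no priority for the removal of $13$.
\end{remark}

Section 2 contains the construction, and Section 3 the application.

\section{Proving Theorem 1.1 via splittings}

By the Chinese Remainder Theorem, classes with pairwise coprime moduli intersect in one class modulo the product. For a prime $p$, an integer $r$, and positive integers $d_0,\ldots,d_t$ coprime to $p$, where $t<p$, put
\[
C_p(r;\,d_0,\ldots,d_t)=\{r(d_j)\cap j(p):\ 0\le j\le t\}.
\]
The moduli of this system are $pd_0,\ldots,pd_t$. If every $d_j$ divides $d$, then $r(d)\subseteq r(d_j)$, so the system covers each element of $r(d)$ whose residue modulo $p$ is one of $0,\ldots,t$. For $t=p-1$ it covers all of $r(d)$.

In lists of moduli, $n^{[e]}$ means that $n$ occurs $e$ times.

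\begin{proof}[Proof of Theorem 1.1]
We choose 75 classes in four steps, and then assign the primes.

\medskip
\noindent\texttt{Step 1.} \emph{The primes $3$ and $5$.} Take the six classes
\[
0(3),\ 2(9),\ 8(27),\qquad 0(5),\ 4(25),\ 9(25).
\]
An integer outside the first three lies in $1(3)$, $5(9)$, $17(27)$ or $26(27)$. An integer outside the last three lies in one of the classes heading the columns below. So it remains to cover $26(27)$ and the 18 cells of the table, where a cell is the intersection of its row class and its column class.
\[
\begin{array}{c|cccccc}
       &1(5)&2(5)&3(5)&14(25)&19(25)&24(25)\\ \hline
1(3)   &15  &*   &*   &75    &75    &*\\
5(9)   &45  &*   &45  &225   &225   &225\\
17(27) &135 &135 &135 &675   &675   &675
\end{array}
\]
Put into the cover each of the 14 cells in which the modulus is printed. We now have 20 classes, with moduli
\begin{equation}
3,\ 9,\ 27,\ 5,\ 25^{[2]},\ 15,\ 75^{[2]},\ 45^{[2]},\ 225^{[3]},\ 135^{[3]},\ 675^{[3]}.
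\end{equation}
Five classes are left: the starred cells $7(15)$, $32(45)$, $49(75)$, $13(15)$, and the class $26(27)$.

\medskip
\noindent\texttt{Step 2.} \emph{The prime $7$.} The cells $7(15)$, $32(45)$, $49(75)$ are covered respectively by
\begin{align*}
&C_7(7;\ 1,5,5,3,15,15,15),\\
&C_7(32;\ 1,5,5,9,9,45,45),\\
&C_7(49;\ 1,25,25,3,75,75,75).
\end{align*}
All three systems contain $0(7)$. The first two share $2(5)\cap1(7)$ and $2(5)\cap2(7)$, and the first and third share $1(3)\cap3(7)$. Their union thus consists of 16 classes, with moduli
\begin{equation}
7,\ 35^{[2]},\ 21,\ 105^{[3]},\ 63^{[2]},\ 315^{[2]},\ 175^{[2]},\ 525^{[3]}.
\end{equation}

\medskip
\noindent\texttt{Step 3.} \emph{The prime $11$.} Within $13(15)=1(3)\cap3(5)$, the residues $0,\ldots,6$ modulo $11$ are covered by
\[
C_{11}(13;\ 1,1,3,5,5,5,15).
\]
For the residues $7,8,9,10$ we take, in turn,
\[
\begin{array}{ll}
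i(9)\cap7(11), & i=1,4,7;\\[2pt]
3(5)\cap i(9)\cap8(11), & i=1,4,7;\\[2pt]
3(25)\cap9(11)\ \text{ and }\ 1(3)\cap i(25)\cap9(11),\quad & i=8,13,18,23;\\[2pt]
13(e_i)\cap i(7)\cap10(11), & i=1,2,4,5,6,
\end{array}
\]
where $(e_1,e_2,e_4,e_5,e_6)=(1,3,5,15,15)$. The first three lines run through all the residues modulo $9$ or $25$ that an element of $13(15)$ can have. The last line omits only the residues $0$ and $3$ modulo $7$, and these are covered by the classes $0(7)$ and $1(3)\cap3(7)$ of Step 2. Hence $13(15)$ is covered. The 23 new classes have moduli
\begin{equation}
11^{[2]},\ 33,\ 55^{[3]},\ 165,\ 99^{[3]},\ 495^{[3]},\ 275,\ 825^{[4]},\ 77,\ 231,\ 385,\ 1155^{[2]}.
\end{equation}

\medskip
\noindent\texttt{Step 4.} \emph{The prime $13$.} Within $26(27)$, the residues $0,\ldots,11$ modulo $13$ are covered by
\[
C_{13}(26;\ 1,3,3,9,9,9,9,27,27,27,27,27).
\]
The residue $12$ is covered by the class $0(5)$ of Step 1 together with
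\[
26(3^{i-1})\cap i(5)\cap12(13),\qquad i=1,2,3,4.
\]
The 16 new classes have moduli
\begin{equation}
13,\ 39^{[2]},\ 117^{[4]},\ 351^{[5]},\ 65,\ 195,\ 585,\ 1755.
\end{equation}

\medskip
We have covered $\Z$ by $20+16+23+16=75$ classes. Their moduli exceed $1$ and divide $675675$, and no modulus appears in two of the lists (2.1)--(2.4).

Next we assign the primes. Primitive prime divisors belonging to different exponents are distinct. Those belonging to odd exponents exceed $5$, because $2$ has even order modulo $3$ and modulo $5$. Bang's theorem takes care of every modulus that occurs once. For each repeated modulus $n$, the following list supplies as many primitive prime divisors of $2^n-1$ as there are occurrences of $n$. These are known factors from [BLSTW], all of them also recorded in [WS].

\begin{center}\small
\begin{tabular}{r|l}
11&23, 89\\
25&601, 1801\\
35&71, 122921\\
39&79, 121369\\
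45&631, 23311\\
55&881, 3191, 201961\\
63&92737, 649657\\
75&100801, 10567201\\
99&199, 153649, 33057806959\\
105&29191, 106681, 152041\\
117&937, 6553, 86113, 7830118297\\
135&271, 348031, 49971617830801\\
175&39551, 60816001\\
225&115201, 617401, 1348206751\\
315&870031, 983431\\
351&446473, 29121769, 571890896913727,\\
   &93715008807883087, 150832426800173710177\\
495&991, 334202934764737951438594746151,\\
   &6084777159537635796550536863741698483921\\
525&4201, 7351, 181165951\\
675&1605151, 1094270085398478390395590841401,\\
   &2842496263188647640089794561760551\\
825&702948566745151, 9115784422509601,\\
   &4108316654247271397904922852177568560929751,\\
   &101249241260240615605217612230376981800142669401\\
1155&2311, 6250631311
\end{tabular}
\end{center}

\noindent This settles the case $k=75$, the only one used in Section 3.

\medskip
Finally we pad the cover. Given an unused primitive prime divisor of $2^n-1$ with $1<n\mid675675$, we may add a new class modulo $n$; one is available because $2^n-1$ has fewer than $n$ prime factors. So we need only see that there are 173 such primes altogether. Bang's theorem gives one for each of the 95 values of $n$. The tables [BLSTW] give at least
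\begin{center}\small
\begin{tabular}{l}
one more for $n=11,25,35,39,45,63,75,189,231,275,297,455,945,1001$;\\
two more for $n=55,91,99,105,135,143,175,273,315,325,385,429,495,693,715,819$;\\
three more for $n=117,225,525,585,675,825,1155$;\\
four more for $n=351,975$.
\end{tabular}
\end{center}
The exponents $2079$, $2457$, $2475$ also contribute one more each, since they have the respective pairs of primitive prime divisors $\{4159,16633\}$, $\{565111,1410319\}$, $\{4951,143551\}$. The total is $95+14+32+21+8+3=173$.
\end{proof}

\section{Proof of Theorem 1.2}

Take the cover $\{a_s(n_s)\}_{s=1}^{75}$ and the primes $p_s>5$ of Theorem 1.1, with all $a_s\ge0$, and set $D=675675$. Fix an integer $L$ such that $2^L>p_s+1$ for every $s$, and put
\[
K=LD,\qquad M=3\cdot2^L\prod_s p_s^K.
\]
The Chinese Remainder Theorem provides an integer $a>M$ with
\[
a\equiv1\pmod{3\cdot2^L},\qquad a\equiv2^{a_sp_s^K}\pmod{p_s^K}\quad\text{for all }s.
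\]
We show that the class $a(aM)$, whose elements are odd, has the required property.

Let $x\ge0$ belong to it. Then $x\ge a>M$ and $x\equiv a\pmod M$. For every $s$ we have
\begin{equation}
x\equiv2^{a_s}\pmod{p_s}\qquad\text{and}\qquad x^D\equiv1\pmod{p_s^K}.
\end{equation}
The first congruence follows from Fermat's little theorem. For the second, note that $u=2^{a_sD}$ satisfies $u\equiv1\pmod{p_s}$, and hence $u^{p_s^K}\equiv1\pmod{p_s^K}$.

Let $m\ge1$ be coprime to $D$, let $n\in\N$, and put $y=x^m-2^n$. Since $x^m$ is odd and exceeds $1$, we have $y\ne0$. Choose $t$ with $mt\equiv n\pmod D$, and then $s$ with $t\in a_s(n_s)$. Thus $ma_s\equiv n\pmod{n_s}$, and (3.1) shows that $p=p_s$ divides $y$.

Suppose that $y$ has no other prime factor, say $y=\varepsilon p^b$ with $\varepsilon=\pm1$ and $b\ge1$. Then $3\nmid y$, while $y\equiv1-(-1)^n\pmod3$. Therefore
\begin{equation}
n\ \text{is odd}\qquad\text{and}\qquad y\equiv-1\pmod3.
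\end{equation}

\medskip
\noindent\texttt{Case 3.1.} $n<L$.

Here $y>M-2^L>p^K$, so $p^K\mid y$. By (3.1),
\[
2^{nD}\equiv x^{mD}\equiv1\pmod{p^K}.
\]
This is impossible, since $1\le n<L$ gives $1<2^{nD}<2^K<p^K$.

\medskip
\noindent\texttt{Case 3.2.} $n\ge L$.

Here $y\equiv1\pmod{2^L}$, and in particular $y\equiv1\pmod4$. With (3.2) this gives $y\equiv5\pmod{12}$. As $p^2\equiv1\pmod{12}$, the exponent $b$ must be odd. Hence
\[
(\varepsilon p)^b=y\equiv1\pmod{2^L}.
\]
The group of units modulo $2^L$ has order a power of two, so $\varepsilon p\equiv1\pmod{2^L}$. This is impossible, since $0<|\varepsilon p-1|\le p+1<2^L$.

\medskip
Both cases are contradictory, so $y$ has a prime factor besides $p$. \qed

\begin{remark}
The argument uses nothing about $D$ except that it is a common multiple of the moduli. Now $2^{81}-1$ has the three primitive prime divisors $2593$, $71119$ and $97685839$ (see [BLSTW]). So the whole of Step 4 may be replaced by the classes $26(81)$, $53(81)$, $80(81)$. The result is a cover by 62 classes with moduli dividing $3^4\cdot5^2\cdot7\cdot11$, and with it Theorem 1.2 follows for all $m$ coprime to $3\cdot5\cdot7\cdot11$.
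\end{remark}

\end{document}
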